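\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\def\eps{\varepsilon}
\def\Lcal{\mathcal{L}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\pf{\medskip\noindent{\bf Proof.} }
\def\fin{\hfill\rule{2mm}{2mm}\medskip}

\begin{document}
\title[Instanton numbers: positivity and growth]{Instanton numbers of hypergeometric Calabi--Yau threefolds: positivity and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the genus-zero Gromov--Witten invariants and the instanton numbers of the quintic threefold are positive and increasing in all degrees. We also prove that they obey the growth law predicted in 1991 by Candelas, de la Ossa, Green and Parkes. Both results hold for every Calabi--Yau threefold which is a complete intersection in a projective space, and for the instanton numbers of all fourteen hypergeometric Calabi--Yau operators.

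These numbers arise from a Lagrange inversion of the mirror map. We replace the single equation to be inverted by an equivalent system of eight quadratic differential equations, in which the Jacobian of the inversion enters through the unknowns. The enlarged system preserves a set of inequalities between Taylor coefficients. The inequalities give the positivity, and they show that the conifold point is the only singularity on the circle of convergence.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
\noindent
The counting of rational curves by power series goes back to the paper \cite{CdOGP}, where the instanton numbers
\[
n_1=2875,\qquad n_2=609250,\qquad n_3=317206375,\qquad\ldots
\]
of the quintic threefold were extracted from a hypergeometric equation. The formula of \cite{CdOGP} was proved, as a statement about Gromov--Witten invariants, by Givental \cite{Giv} and by Lian, Liu and Yau \cite{LLY}. That the $n_d$ are integers follows from the work of Ionel and Parker \cite{IP}. Two other features of the sequence have been visible from the start. Its terms are positive, and they seem to grow like $e^{Td}d^{-3}(\log d)^{-2}$, where $T$ is the value of the K\"ahler parameter at the conifold point.

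The goal of this paper is to prove both statements. Neither is evident from geometry. The $n_d$ are virtual counts, and such counts can be negative: the corresponding numbers of local $\mathbb P^2$ are $3,-6,27,\ldots$. For their relation to actual curves and to Clemens' conjecture see \cite[Chapter 9]{CK}.

Fix real numbers $0<a,b<1$ and put $(a_1,a_2,a_3,a_4)=(a,1-a,b,1-b)$. Consider the operator
\beq\label{PF}
\Lcal=\theta^4-z\prod_{i=1}^4(\theta+a_i),\qquad \theta=z\frac{d}{dz}.
\eeq
It annihilates the two series
\beq\label{omega}
\omega_0=\sum_{k\ge0}c(k)z^k,\qquad
\omega_1=\omega_0\log z+\sum_{k\ge0}c'(k)z^k,
\eeq
where
\[
c(y)=\prod_{i=1}^4\frac{\Gamma(a_i+y)}{\Gamma(a_i)\Gamma(1+y)}.
\]
Define the flat coordinate $q$, the function $J$ and the normalised Yukawa coupling $K$ by
\beq\label{qJK}
q=\exp(\omega_1/\omega_0),\qquad J=\theta\log q,\qquad
K=\frac{1}{(1-z)\,\omega_0^2J^3}.
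\eeq
Put $h=16\sin^2(\pi a)\sin^2(\pi b)$. The numbers $N_d$ and $n_d$ are defined by inverting the map $z\mapsto q$ and expanding:
\beq\label{Nn}
hK=h+\sum_{d\ge1}d^3N_d\,q^d=h+\sum_{d\ge1}n_d\,\frac{d^3q^d}{1-q^d}.
\eeq

The five Calabi--Yau threefolds which are complete intersections in projective spaces correspond to the following parameters.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\text{multidegree}&(5)&(3,3)&(4,2)&(3,2,2)&(2,2,2,2)\\ \hline
a,\ b&\frac15,\frac25&\frac13,\frac13&\frac14,\frac12&\frac13,\frac12&\frac12,\frac12\\
h&5&9&8&12&16
\end{array}
\]
For these threefolds the mirror theorem \cite{Giv,LLY} states that $N_d$ is the Gromov--Witten invariant of genus zero and degree $d$. Thus $n_d$ is the genus-zero Gopakumar--Vafa invariant. Nine further pairs $(a,b)$ complete the list of the fourteen hypergeometric Calabi--Yau operators \cite{DM}. Our arguments apply to all real $a,b\in(0,1)$, and give
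\beq\label{main}
n_{d+1}>3n_d>0\quad(d\ge1),\qquad
n_d\sim N_d\sim\frac{16\pi^4}{T^2}\,\frac{e^{Td}}{d^3\log^2d}\quad(d\to\infty),
\eeq
where
\beq\label{defT}
T=-\sum_{k\ge0}c'(k)\Big/\sum_{k\ge0}c(k).
\eeq

The growth law was obtained in \cite{CdOGP} by fitting an ansatz to the behaviour of $K$ at $z=1$. It was extended to higher genus in \cite{BCOV}; see \cite{Zin2} for a survey of conjectures of this type. The derivation presupposes that this point governs the coefficients of the $q$-expansion, and that is the step which needs proof. The closest rigorous work known to us is that of Krattenthaler and Rivoal \cite{KR}. They proved that $q$ has positive coefficients as a series in $z$, and made conjectures on the radius of convergence and the signs of the inverse series. For positivity conjectures about $q(z)$ in several variables see \cite{BS}, and for the radius of convergence in some local geometries see \cite{MV}. We know of no earlier proof of either half of \eqref{main}, even for the quintic.

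It is convenient to use the variable $x=\mu q$, where $\log\mu=-c'(0)$. Then
\beq\label{single}
x=\frac{z}{\varphi(z)},\qquad \varphi(0)=1,
\eeq
with a power series $\varphi$. Let $[x^d]F$ denote the coefficient of $x^d$ in $F$. We recall Lagrange's theorem in the following form \cite{Ges}.

\begin{theo}\label{th:lagrange}
Equation \eqref{single} determines $z$ uniquely as a power series in $x$. For every power series $F(z)$,
\[
[x^d]F\bigl(z(x)\bigr)=[z^d]\,F(z)\varphi(z)^dJ(z),\qquad
J=1-\frac{d\log\varphi}{d\log z}.
\]
\end{theo}

The Jacobian $J$ here is the function $J$ of \eqref{qJK}. Hence
\beq\label{closed}
d^3N_d=h\mu^d\,[z^d]\,\frac{\varphi^d}{(1-z)\,\omega_0^2J^2}.
\eeq
This formula does not reveal the sign of $N_d$, because $\varphi$ and $1/J$ have coefficients of both signs.

We get round this by a method which resembles the solution of the eigenproblem for Jacobi matrices by Kuznetsov and Sklyanin \cite{KS}. They normalise a linear problem so that it becomes quadratic, and rescale the unknowns. They then pass to a \emph{larger} system, in which dependent quantities count as separate unknowns and every equation is simple enough for the inversion to be carried out. Our steps are similar, with the Picard--Fuchs equation in place of the eigenproblem. Our enlarged system is differential rather than algebraic, so it yields a recursion instead of a closed formula.

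That the periods and their derivatives satisfy polynomial differential equations is known from the work of Yamaguchi and Yau \cite{YY}; see also \cite{ASYZ,Mov}. What is new here is a choice of unknowns for which the equations preserve inequalities between coefficients.

In section \ref{equations} we derive the enlarged system. Section \ref{inequalities} contains the inequalities. In section \ref{instantons} we deduce the positivity of the instanton numbers, and in section \ref{conifold} their asymptotics. Section \ref{examples} treats two examples and the genus-one invariants of the quintic. Some remaining questions are collected in section \ref{discussion}.

\section{Quadratic equations}\label{equations}
\noindent
Set
\[
\alpha=a(1-a),\qquad\beta=b(1-b),\qquad\sigma=\alpha+\beta,\qquad\rho=\alpha\beta.
\]
Since $0<\alpha,\beta\le\frac14$, we have
\beq\label{range}
\sigma\ge8\rho,\qquad 0<16\rho\le1.
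\eeq
The product in \eqref{PF} equals $(\theta^2+\theta+\alpha)(\theta^2+\theta+\beta)$. Therefore $\Lcal$ takes the self-adjoint form
\beq\label{selfadj}
\Lcal=\theta^2(1-z)\theta^2-\sigma\,\theta z\theta-\rho z.
\eeq

The first step is to remove the linear freedom in the pair $\omega_0,\omega_1$. Their Wronskian is $\omega_0\,\theta\omega_1-\omega_1\,\theta\omega_0=\omega_0^2J$. Both of them satisfy the equation
\beq\label{second}
\theta^2y=p\,\theta y+sy,\qquad p=\theta\log(\omega_0^2J),\qquad
s=\frac{\theta^2\omega_0-p\,\theta\omega_0}{\omega_0}.
\eeq
Introduce also
\beq\label{xinu}
\xi=\frac{z}{1-z},\qquad \ell=\theta\log\omega_0,\qquad
\nu=\theta s+(p-\xi)s-\rho\xi.
\eeq
The functions $p,s,\xi,\ell,\nu$ are power series in $z$ without constant term.

\begin{prop}\label{riccati}
We have
\begin{align}
\theta p&=\xi p-p^2-2s+\sigma\xi,&\theta\nu&=\xi\nu+s^2,\label{ric1}\\
\theta\ell&=s+p\ell-\ell^2,&\theta\xi&=\xi+\xi^2.\label{ric2}
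\end{align}
\end{prop}

\pf Equations \eqref{ric2} follow from \eqref{second} and \eqref{xinu}.

For a solution $y$ of $\Lcal y=0$ put
\[
y_2=(1-z)\theta^2y,\qquad y_3=\theta y_2-\sigma z\,\theta y.
\]
By \eqref{selfadj}, $\theta y_3=\rho zy$. It follows by differentiation that for two solutions $y,\tilde y$ the expression
\[
\Omega=y\tilde y_3-y_3\tilde y+y_2\,\theta\tilde y-\tilde y_2\,\theta y
\]
is constant. For $y=\omega_0$, $\tilde y=\omega_1$ it is $O(z\log^2z)$ as $z\to0$, so it vanishes.

For $y=\omega_0$ and $y=\omega_1$, equation \eqref{second} gives
\[
y_2=(1-z)(p\,\theta y+sy),\qquad y_3=(1-z)(r_1\,\theta y+r_0y),
\]
with
\[
r_1=\theta p-\xi p+p^2+s-\sigma\xi,\qquad r_0=\nu+\rho\xi.
\]
Hence $\Omega=(1-z)\omega_0^2J\,(r_1+s)$. So $r_1=-s$, which is the first equation \eqref{ric1}.

Now substitute $y_3=(1-z)(r_0y-s\,\theta y)$ into $\theta y_3=\rho zy$ and eliminate $\theta^2y$ by \eqref{second}. The Wronskian is not zero, so we may compare the coefficients of $y$. This gives $\theta r_0-\xi r_0-s^2=\rho\xi$. Together with $\theta\xi=\xi+\xi^2$, it is the second equation \eqref{ric1}.\fin

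The second step is to pass to the variable $x$. Write
\[
D=x\frac{d}{dx}=q\frac{d}{dq}=J^{-1}\theta.
\]
We rescale the functions above by powers of the Jacobian:
\beq\label{unknowns1}
A=D\log J=\frac{p-2\ell}{J},\qquad B=D\log\omega_0=\frac{\ell}{J},\qquad
S=\frac{s}{J^2},\qquad E=\frac{\nu}{J^3}.
\eeq

The third step is to enlarge the set of unknowns. We adjoin the Jacobian itself and three differently rescaled copies of $\xi$:
\beq\label{unknowns2}
U=1-\frac1J,\qquad X=\frac{\xi}{J},\qquad Y=\frac{\xi}{J^2},\qquad Z=\frac{\xi}{J^3}.
\eeq
These are dependent, since $Y=(1-U)X$ and $Z=(1-U)Y$. But these relations mix signs, and it is essential to give each copy an equation of its own. Finally, we trade $X$ for
\beq\label{defP}
P=X-3A.
\eeq
From now on all these functions are regarded as power series in $x$. They have no constant term. We write $F_d=[x^d]F$.

\begin{prop}\label{system}
The eight series $Y,Z,E,S,B,A,U,P$ satisfy
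\begin{subequations}\label{sys}
\begin{align}
(D-1)Y&=Y(P+A-U),\label{eY}\\
(D-1)Z&=Z(P-U),\label{eZ}\\
DE&=PE+S^2,\label{eE}\\
DS&=(P-2B)S+\rho Z+E,\label{eS}\\
DB&=B^2+S,\label{eB}\\
DA&=A(P+A)+2B(P-3B)+\sigma Y-4S,\label{eA}\\
DU&=A-AU,\label{eU}\\
D(P-A)&=P^2+PA+2A^2-8PB+24B^2+16S+(1-4\sigma)Y,\label{eR}
\end{align}
\end{subequations}
with $Y_1=Z_1=1$. In addition,
\beq\label{eX}
(D-1)X=X(P+2A-U),
\eeq
\beq\label{recover}
D\log K=P-2B,\qquad D\log z=1-U.
\eeq
\end{prop}

\pf For any function $F$ we have $D(F/J^k)=\theta F/J^{k+1}-kAF/J^k$. Also $D\log\xi=1-U+X$. These two rules give \eqref{eY}, \eqref{eZ}, \eqref{eU} and \eqref{eX}.

Since $p/J=A+2B$, the equations for $\theta\nu$, $\theta s$ and $\theta\ell$ in \eqref{ric1}, \eqref{xinu} and \eqref{ric2} become \eqref{eE}, \eqref{eS} and \eqref{eB}. The equation for $\theta p$ becomes
\[
D(A+2B)=(A+2B)(P+A-2B)-2S+\sigma Y.
\]
Subtracting twice \eqref{eB} we get \eqref{eA}.

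Next, $X(1-U)=Y$ turns \eqref{eX} into $DX=Y+(P+3A)(P+2A)$. Since $P-A=X-4A$, subtracting four times \eqref{eA} gives \eqref{eR}.

Finally, \eqref{qJK} gives $D\log K=X-2B-3A$ and $D\log z=1/J$.\fin

Taken in the order written, equations \eqref{sys} determine the coefficients of each degree $d\ge2$ from those already found. The series $z(x)$ is then recovered from \eqref{recover}. So the system is equivalent to the inversion problem \eqref{single}. In degree one it gives
\beq\label{first}
\begin{gathered}
X_1=Y_1=Z_1=1,\qquad E_1=0,\qquad S_1=B_1=\rho,\qquad A_1=U_1=\sigma-4\rho,\\
P_1-A_1=1-4\sigma+16\rho=(1-4\alpha)(1-4\beta).
\end{gathered}
\eeq
In particular, by \eqref{range},
\beq\label{firstineq}
P_1\ge A_1\ge4\rho>0.
\eeq

\section{Inequalities}\label{inequalities}
\noindent
The right-hand sides of \eqref{sys} still contain negative terms. We show that the positive terms always outweigh them.

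\begin{theo}\label{th:cone}
For every $d\ge1$,
\begin{subequations}\label{cone}
\begin{gather}
0\le Z_d\le Y_d\le X_d,\label{c1}\\
0\le E_d\le(BS)_d,\qquad 0\le S_d\le\rho Y_d,\label{c2}\\
0\le4B_d\le A_d,\qquad 4S_d\le A_d,\label{c3}\\
|U_d|\le A_d\le P_d.\label{c4}
\end{gather}
\end{subequations}
For $d\ge2$ we also have
\beq\label{c5}
8B_d\le A_d,\qquad dA_d\ge2(A^2)_d.
\eeq
\end{theo}

\pf For $d=1$ the inequalities follow from \eqref{first} and \eqref{firstineq}. Let $d\ge2$ and assume the theorem in all lower degrees. Our series have no constant terms, so the coefficient of degree $d$ in a product involves only coefficients of lower degree. In those degrees the series $P-U$, $A-U$ and $P-4B$ have nonnegative coefficients.

\smallskip
\emph{Step 1: $X$, $Y$, $Z$.} Comparison of \eqref{eZ}, \eqref{eY} and \eqref{eX} gives \eqref{c1}. From \eqref{eY} we also get
\beq\label{Ylow}
(d-1)Y_d\ge(PY)_d,\qquad Y_2=P_1.
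\eeq

\smallskip
\emph{Step 2: $E$ and $S$.} Equation \eqref{eE} gives $E_d\ge0$. By \eqref{eE}, \eqref{eS} and \eqref{eB}, the series $G=BS-E$ satisfies
\[
DG=(P-B)G+\rho BZ.
\]
Hence $G_d\ge0$. Equation \eqref{eS} and $S_1=\rho$ give the lower bound
\beq\label{Slow}
dS_d\ge\rho\,(P_{d-1}-2B_{d-1})\ge0.
\eeq
Written as $DS=(P-B)S+\rho Z-G$, the same equation gives the upper bound
\beq\label{Sup}
dS_d\le(PS)_d+\rho Y_d.
\eeq
By \eqref{Ylow}, $(PS)_d\le\rho(PY)_d\le(d-1)\rho Y_d$. So $S_d\le\rho Y_d$, and \eqref{c2} is proved.

\smallskip
\emph{Step 3: $A$ and $B$.} We now have $\sigma Y_d-4S_d\ge A_1Y_d$. Therefore \eqref{eA} gives
\beq\label{Alow}
dA_d\ge(AP)_d+(A^2)_d+A_1Y_d.
\eeq
This implies the second inequality in \eqref{c5}. Put $Q=(AP)_d+4\rho Y_d\ge0$. By \eqref{Sup}, \eqref{Alow} and \eqref{firstineq},
\[
4dS_d\le Q,\qquad dA_d\ge Q+(A^2)_d.
\]
Thus $4S_d\le A_d$. From \eqref{eB} we get $B_d\ge0$ and
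\[
8dB_d=8S_d+8(B^2)_d\le\frac{2Q}{d}+\frac12(A^2)_d\le dA_d.
\]
This proves \eqref{c3} and \eqref{c5}.

\smallskip
\emph{Step 4: $U$.} By \eqref{eU} and \eqref{c5},
\[
d\,|U_d|\le A_d+(A^2)_d\le\Bigl(1+\frac d2\Bigr)A_d\le dA_d.
\]
In degree two, \eqref{c5}, \eqref{Alow} and \eqref{Ylow} give two further facts:
\beq\label{deg2}
2U_2=A_2-A_1^2\ge0,\qquad A_2\ge A_1P_1.
\eeq

\smallskip
\emph{Step 5: $P$.} It remains to show that $R_d\ge0$, where $R=P-A$. Note that $1-4\sigma=R_1-16\rho$.

For $d=2$ we use \eqref{eR}, the bound $16S_2\ge8\rho(P_1-2\rho)$ from \eqref{Slow}, and $16\rho\le4A_1$:
\begin{align*}
2R_2&\ge P_1^2+P_1A_1+2A_1^2+8\rho^2+(R_1-16\rho)P_1\\
&\ge P_1^2-3P_1A_1+2A_1^2+R_1P_1=2R_1^2\ge0.
\end{align*}

Let $d\ge3$. Put $m=d-1$ and $C=P+A-U$, so that $mY_d=(YC)_d$ and $C_1=P_1$. By \eqref{eR} and \eqref{Slow},
\beq\label{Rlow}
\begin{split}
dR_d\ge{}&\bigl(P^2+PA+2A^2-8PB+24B^2\bigr)_d\\
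&+\frac{16\rho}{d}(P_m-2B_m)-\frac{16\rho}{m}(YC)_d.
\end{split}
\eeq
Split the right-hand side as $\Sigma'+\Sigma''$. Here $\Sigma'$ collects the products of coefficients of degrees $i,j\ge2$ with $i+j=d$, and $\Sigma''$ is the rest.

The sum $\Sigma'$ is empty for $d=3$. For $d\ge4$ we have
\[
8B_j\le A_j,\qquad 16\rho Y_i\le X_i=4A_i+R_i,\qquad 0\le C_j\le\kappa A_j+R_j.
\]
In the last bound we take $\kappa=2$ if $d=4$, which is allowed by \eqref{deg2}, and $\kappa=3$ if $d\ge5$. Using the symmetry between $i$ and $j$ we obtain
\begin{align*}
\Sigma'&\ge\sum_{i,j}\Bigl(P_iP_j+2A_iA_j-\frac1m(4A_i+R_i)(\kappa A_j+R_j)\Bigr)\\
&=\sum_{i,j}\Bigl[\Bigl(3-\frac{4\kappa}{m}\Bigr)A_iA_j
+\Bigl(2-\frac{4+\kappa}{m}\Bigr)A_iR_j+\Bigl(1-\frac1m\Bigr)R_iR_j\Bigr].
\end{align*}
All three coefficients are nonnegative, both for $m=3$, $\kappa=2$ and for $m\ge4$, $\kappa=3$. So $\Sigma'\ge0$.

The remaining terms are
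\begin{align*}
\Sigma''={}&\Bigl(2P_1+A_1-8\rho+\frac{16\rho}{d}\Bigr)P_m+(P_1+4A_1)A_m\\
&+\Bigl(48\rho-\frac{32\rho}{d}-8P_1\Bigr)B_m-\frac{16\rho}{m}(C_m+P_1Y_m).
\end{align*}
Since $0\le8B_m\le A_m$ and $8\rho\le2A_1$, it follows that
\beq\label{outer}
\Sigma''\ge\Bigl(2P_1-A_1+\frac4dA_1\Bigr)P_m+4A_1A_m-\frac{16\rho}{m}(C_m+P_1Y_m).
\eeq

If $d=3$, then \eqref{deg2} and \eqref{Ylow} give
\[
8\rho C_2\le2A_1(P_2+A_2),\qquad 8\rho P_1Y_2\le2A_1P_1^2\le2P_1A_2.
\]
Since $P_2\ge A_2$ and $P_1\ge A_1$, we conclude that
\[
\Sigma''\ge\bigl(2P_1-\tfrac53A_1\bigr)P_2+2(A_1-P_1)A_2\ge\tfrac13A_1A_2\ge0.
\]

If $d\ge4$, we use instead
\[
16\rho C_m\le4A_1(P_m+2A_m),\qquad 16\rho Y_m\le P_m+3A_m.
\]
As $m\ge3$ and $\frac4m-\frac4d\le\frac13$, inequality \eqref{outer} gives
\[
\Sigma''\ge\bigl(\tfrac53P_1-\tfrac43A_1\bigr)P_m+\bigl(\tfrac43A_1-P_1\bigr)A_m
\ge\tfrac23P_1A_m\ge0.
\]
Thus $R_d\ge0$ in all cases, which completes the induction.\fin

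\section{Instanton numbers}\label{instantons}
\noindent
We return to the variable $q=x/\mu$. To pass from $N_d$ to $n_d$ we need a lower bound on the rate of growth. It comes from the estimate
\beq\label{mu}
\mu A_1\ge64.
\eeq
To prove it, let $\psi=\Gamma'/\Gamma$. The function $\psi$ is concave, so
\[
\psi(a)+\psi(1-a)=\psi(1+a)+\psi(2-a)-\frac1\alpha\le2\psi\bigl(\tfrac32\bigr)-\frac1\alpha
=2\psi(1)+4-\log16-\frac1\alpha.
\]
The same holds for $b$ and $\beta$. Since $\log\mu=4\psi(1)-\sum_i\psi(a_i)$ and $1/\beta\ge4$, we get
\[
\mu\ge256\,e^{1/\alpha-4}\ge256\,(1/\alpha-3).
\]
Also $A_1=\alpha+\beta(1-4\alpha)\ge\alpha$. Hence $\mu A_1\ge256(1-3\alpha)\ge64$.

\begin{theo}\label{th:positive}
Let $0<a,b<1$. All coefficients of $\log K$ of positive degree in $q$ are positive. For every $d\ge1$,
\[
N_{d+1}\ge4N_d>0,\qquad \tfrac{30}{31}N_d\le n_d\le\tfrac{32}{31}N_d,\qquad n_{d+1}>3n_d>0.
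\]
Moreover, $n_d/N_d\to1$ as $d\to\infty$.
\end{theo}

\pf The second inequality in \eqref{c5} gives $A_d\ge A_1^d$ by induction, because $2(d-1)\ge d$ for $d\ge2$. By \eqref{recover}, \eqref{cone} and \eqref{mu},
\[
[q^d]\,D\log K=\mu^d(P_d-2B_d)\ge\tfrac12\mu^dA_d\ge\tfrac12\,64^d\ge32^d.
\]
This proves the first assertion. It also shows that $\log\bigl((1-32q)K\bigr)$ has nonnegative coefficients. Hence so does $(1-32q)K$. Writing $K=\sum_{d\ge0}k_dq^d$, we have therefore
\beq\label{ratio}
k_0=1,\qquad k_{d+1}\ge32k_d.
\eeq
Since $d^3N_d=hk_d$, we get $N_d>0$ and $N_{d+1}/N_d\ge32\,d^3/(d+1)^3\ge4$.

By \eqref{Nn}, $hk_d=\sum_{j\mid d}j^3n_j$. M\"obius inversion and \eqref{ratio} give
\[
\Bigl|\frac{n_d}{N_d}-1\Bigr|\le\frac1{k_d}\sum_{1\le j\le d/2}k_j
\le\frac{32}{31}\,32^{-\lceil d/2\rceil}\le\frac1{31}.
\]
This proves the comparison of $n_d$ with $N_d$, including the limit. Finally, $n_{d+1}/n_d\ge4\cdot\frac{30}{32}>3$.\fin

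\section{Conifold point}\label{conifold}
\noindent
In this section our series are regarded as functions of $q$. They converge near $q=0$ by the inverse function theorem. Stirling's formula gives
\beq\label{stirling}
c(k)=\gamma k^{-2}+O(k^{-3}),\qquad c'(k)=O(k^{-3}),\qquad
\gamma=\frac{\sin(\pi a)\sin(\pi b)}{\pi^2}.
\eeq
The function
\[
\frac{c'(y)}{c(y)}=\sum_{i=1}^4\bigl(\psi(a_i+y)-\psi(1+y)\bigr)
\]
is negative and increasing for $y\ge0$. So the number $T$ of \eqref{defT} is finite and positive. Put
\[
q_*=e^{-T},\qquad \lambda=\frac{\gamma T}{\omega_0(1)},\qquad \eps=\log(q_*/q).
\]
By a $\Delta$-domain we mean a set of the form
\[
\bigl\{q:\ |q|<q_1,\ q\ne q_*,\ |\arg(q-q_*)|>\pi/4\bigr\},\qquad q_1>q_*.
\]

\begin{prop}\label{delta}
The eight unknowns of \eqref{sys}, as well as $K$ and $z$, are holomorphic in a $\Delta$-domain. As $q\to q_*$ in this domain, $z\to1$, $B$ and $U$ stay bounded, and
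\beq\label{local}
J\sim\lambda\log\frac1\eps,\qquad X\sim\frac1\eps,\qquad
A\sim\frac{1}{\eps\log(1/\eps)},\qquad
K\sim\frac{1}{\gamma^2T^2\,\eps\log^2(1/\eps)}.
\eeq
\end{prop}

\pf We consider in turn the open disc, the point $q_*$, and the rest of the circle $|q|=q_*$.

\smallskip
\emph{The disc.} For $0<z<1$, the difference $\log q-\log z$ is the mean of the increasing sequence $c'(k)/c(k)$ with the weights $c(k)z^k/\omega_0$. Applying $\theta$ to it gives the covariance of this sequence with $k$, which is nonnegative. So $J\ge1$, and $q$ maps $(0,1)$ bijectively onto $(0,q_*)$ with an analytic inverse. Hence $X$ continues analytically along $(0,q_*)$.

A series with nonnegative coefficients is singular at the positive point of its circle of convergence (Pringsheim's theorem). Therefore $X$ converges for $|q|<q_*$. By \eqref{cone} and $X=P+3A$, so do all eight unknowns.

\smallskip
\emph{The point $q_*$.} The point $z=1$ is a regular singularity of $\Lcal$ with exponents $0,1,1,2$, and three independent solutions are holomorphic there \cite[\S2]{BH}. The local monodromy minus the identity thus has square zero. So every solution has the form $f_0(\delta)+f_1(\delta)\log\delta$, where $\delta=1-z$ and $f_0,f_1$ are meromorphic at $0$.

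By \eqref{stirling}, as $\delta\to+0$,
\[
\omega_0=\omega_0(1)+\gamma\,\delta\log\delta+O(\delta),\qquad
\omega_1=-T\omega_0(1)+O(\delta).
\]
For both solutions, therefore, $f_0$ and $f_1$ are holomorphic. Moreover $f_1=\gamma\delta+O(\delta^2)$ for $\omega_0$, and $f_1=O(\delta^2)$ for $\omega_1$.

Put $L=-\log\delta$. It follows that $\eps=-T-\omega_1/\omega_0$ is a convergent power series in $\delta$ and $\delta L$, with no constant term, in which $\delta L$ has the coefficient $\lambda$. Hence, uniformly for $|\operatorname{Im}L|\le3\pi$ and $\operatorname{Re}L\to+\infty$,
\beq\label{inL}
\eps=\lambda\delta L\bigl(1+O(1/L)\bigr),\qquad
J=z\frac{d\eps}{d\delta}\sim\lambda L,\qquad
\theta J\sim\frac\lambda\delta,\qquad \theta\omega_0=O(L).
\eeq

In particular, $-\log\eps=L-\log(\lambda L)+O(1/L)$. The derivative of this function of $L$ tends to $1$ in the strip $|\operatorname{Im}L|<2\pi$, so it is injective on a right half of the strip. Its imaginary part is $\operatorname{Im}L+o(1)$, so the image contains a right half of the strip of points with imaginary part in $(-\pi,\pi)$.

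Thus $L$ is a holomorphic function of $\eps$ for small $\eps$ with $|\arg\eps|<\pi$, and
\[
L\sim\log(1/\eps),\qquad \delta\sim\frac{\eps}{\lambda L}.
\]
This continues all our functions to a slit neighbourhood of $q_*$. Substituting into
\[
X=\frac{z}{\delta J},\qquad A=\frac{\theta J}{J^2},\qquad
K=\frac1{\delta\,\omega_0^2J^3},\qquad B=\frac{\theta\omega_0}{\omega_0J},\qquad U=1-\frac1J,
\]
we obtain \eqref{local} and the boundedness of $B$ and $U$.

\smallskip
\emph{The rest of the circle.} Fix $0<\vartheta<2\pi$, and let $q=q_*e^{-\tau+i\vartheta}$ with $\tau\to+0$. By \eqref{local}, the values at $|q|$ of $A$ and of $Y=X/J$ are $o(1/\tau)$, and that of $B$ is $O(1)$. The inequalities \eqref{cone} then show that
\[
A,\ B,\ U,\ Y,\ Z,\ S,\ E=o(1/\tau)
\]
along the ray. We claim that the same is true of $X$.

Equation \eqref{eX} integrates to the equation of Lagrange type
\[
X=x\exp\sum_{d\ge1}\frac{H_d}{d}\,x^d,\qquad H=P+2A-U.
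\]
Here $H_d\ge0$ for all $d$, and $H_1>0$. Consequently
\[
|X(q)|\le X(|q|)\,\exp\bigl(-H_1|x|(1-\cos\vartheta)\bigr)\le\eta/\tau
\]
for some $\eta<1$ and all small $\tau$. Insert this bound into $D\log X=1+X-A-U$. We find that $\bigl|\partial_\tau\log|X|\bigr|\le\eta'/\tau$ for some $\eta'<1$ and all small $\tau$. Hence $X=O(\tau^{-\eta'})$, which proves the claim.

So the vector $\mathbf y$ of the eight unknowns is $o(1/\tau)$ along the ray. In the variable $\log q$, the system \eqref{sys} is autonomous and its right-hand side is a polynomial of degree two. By Cauchy's existence theorem, a solution with initial value $\mathbf y$ is holomorphic in a disc of radius $c_0/(1+\|\mathbf y\|)$, where $c_0>0$ depends only on the system. For small $\tau$ this radius exceeds $\tau$. Therefore $q_*e^{i\vartheta}$ is a regular point of all the unknowns.

By compactness, the three parts together cover a $\Delta$-domain. The functions $K$ and $z$ are holomorphic there by \eqref{recover}.\fin

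We shall use the transfer theorem of Flajolet and Odlyzko \cite{FO} in the following case. Suppose that $F$ is holomorphic in a $\Delta$-domain, and that
\[
F\sim(1-q/q_*)^{-1}\Bigl(\log\frac1{1-q/q_*}\Bigr)^{-k}
\]
as $q\to q_*$ in it. Then $[q^d]F\sim q_*^{-d}(\log d)^{-k}$.

\begin{theo}\label{th:growth}
Let $0<a,b<1$. As $d\to\infty$,
\[
n_d\sim N_d\sim\frac{16\pi^4}{T^2}\,\frac{e^{Td}}{d^3\log^2d},\qquad
[q^d]\,z\sim-\frac{e^{Td}}{\lambda\,d^2\log^2d}.
\]
In particular, the Yukawa coupling and the inverse mirror map $z(q)$ have radius of convergence $e^{-T}$, and all but finitely many coefficients of $z(q)$ are negative.
\end{theo}

\pf We have $\eps\sim1-q/q_*$. By Proposition \ref{delta} and the transfer theorem,
\[
d^3N_d=hk_d\sim\frac{h}{\gamma^2T^2}\,\frac{e^{Td}}{\log^2d}.
\]
Here $h=16\pi^4\gamma^2$, and $n_d\sim N_d$ by Theorem \ref{th:positive}.

For the second formula, \eqref{recover} and \eqref{local} give
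\[
D^2z=\frac zJ\Bigl(\frac1J-A\Bigr)\sim-\frac1{\lambda\,\eps\log^2(1/\eps)},
\]
and the transfer theorem applies again.\fin

\section{Examples}\label{examples}
\noindent
The expansions below are written in the variable $q$.

\medskip
{\bf 6.1} {\em The quintic:} $a=\frac15$, $b=\frac25$. Here $\sigma=\frac25$, $\rho=\frac{24}{625}$ and $\mu=5^5$. The recursion \eqref{sys} gives
\begin{align*}
P&=815q+1675325q^2+\ldots,& A&=770q+1092600q^2+\ldots,\\
B&=120q+27600q^2+\ldots,& U&=770q+249850q^2+\ldots.
\end{align*}
Hence $D\log K=575q+1620125q^2+\ldots$, and
\[
5K=5+2875q+4876875q^2+\ldots.
\]
This reproduces $n_1=2875$ and $n_2=609250$. The exponent in Theorem \ref{th:growth} is $T\approx7.59$.

\medskip
{\bf 6.2} {\em Four quadrics in $\mathbb P^7$:} $a=b=\frac12$. Here $\sigma=\frac12$, $\rho=\frac1{16}$ and $\mu=256$. We find
\[
P=64q+9344q^2+\ldots,\quad A=64q+7808q^2+\ldots,\quad B=16q+288q^2+\ldots.
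\]
So $K=1+32q+4896q^2+\ldots$, which gives $n_1=512$ and $n_2=9728$. This is the extreme case of our estimates. The inequalities $4B_1\le A_1\le P_1$, \eqref{mu} and $k_1\ge32k_0$ all become equalities.

\medskip
{\bf 6.3} {\em The quintic in genus one.} Let $N_{1,d}$ be the Gromov--Witten invariants of genus one. Zinger \cite{Zin1} proved that
\[
2\sum_{d\ge1}N_{1,d}\,q^d=\frac{25}{6}\log\frac xz-\frac{62}{3}\log\omega_0-\frac16\log(1-z)-\log J.
\]
Applying $D$ we get
\[
2\sum_{d\ge1}dN_{1,d}\,q^d=\frac{25}{6}U-\frac{62}{3}B+\frac16X-A.
\]
By Proposition \ref{delta}, the right-hand side is holomorphic in a $\Delta$-domain and is asymptotic to $1/(6\eps)$. The transfer theorem gives
\[
N_{1,d}\sim\frac{e^{Td}}{12\,d}.
\]
This proves the genus-one case of the growth law predicted in \cite{BCOV}.

\section{Discussion}\label{discussion}
\noindent
We have determined the sign and the growth of the genus-zero invariants of the quintic and of the other hypergeometric Calabi--Yau threefolds. The only geometric input is the mirror theorem. The results therefore apply also to any threefold in a weighted projective space whose invariants are given by \eqref{Nn}. A geometric explanation of the inequalities \eqref{cone} is still lacking.

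Several questions are left for further study. The prediction of \cite{BCOV} in genus $g$ is that the invariants grow like $e^{Td}d^{2g-3}(\log d)^{2g-2}$. The higher-genus potentials are expressed in \cite{YY} through functions of the kind used here, so Proposition \ref{delta} should supply the analytic continuation needed for this. We have not treated $g\ge2$. We have also not treated Calabi--Yau manifolds of higher dimension, or families with several parameters. In the latter case the instanton numbers can be negative, and the inversion becomes a multivariable one, as in \cite{KS}.

\end{document}
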